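\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\newtheorem{varcor}[varthm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Al}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}

\title[Automorphism groups of Fano threefolds]{Optimal divisibility bounds for the automorphism groups of Fano threefolds of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all integers which divide the order of the automorphism group of a smooth complex Fano threefold in each of the following classes: double Veronese cones, sextic double solids, double quadrics, intersections of a non-singular or singular quadric with a cubic in $\PP^5$, and intersections of three quadrics in $\PP^6$. This replaces six bounds of N.~Konovalov by optimal statements and disproves his conjecture that every prime in these bounds is the order of an automorphism. Together with known classifications, it settles the question for all smooth Fano threefolds of Picard rank~$1$ with finite automorphism group which are weighted complete intersections.
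\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The ground field is $\Co$. Let $\X$ be a smooth Fano threefold of Picard rank~$1$, and let $\mathcal L$ be the ample generator of its Picard group. The \emph{index} $\iota(\X)$ is defined by $\omega_\X^{-1}\cong\mathcal L^{\otimes\iota(\X)}$, the \emph{degree} is $d(\X)=\mathcal L^3$, and the \emph{genus} is $g(\X)=1-K_\X^3/2$. The classification of these threefolds can be found in~\cite[\S12.2]{IP}. The group $\aut(\X)$ is finite if $\iota=2$, $d\le4$ or $\iota=1$, $g\le10$, see~\cite[Theorem~1.1.2]{KPS}.

For each of these classes except the ordinary Gushel--Mukai threefolds, N.~Konovalov \cite[Theorems~1 and~2]{Kon}, building on~\cite{GK}, gave a number divisible by all the orders $|\aut(\X)|$. We look for the best possible restriction of this kind, namely the list of orders which are maximal with respect to divisibility.

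\begin{varthm}\label{A}
Let $\X$ be a smooth Fano threefold of Picard rank~$1$ with $\iota(\X)=2$ and $d(\X)=1$. Then $|\aut(\X)|$ divides one of
$$2160,\ 1296,\ 1008,\ 864,\ 576,\ 378,\ 150,\ 100,$$
and each of these numbers equals $|\aut(\X)|$ for some such $\X$, see Section~\ref{s:weighted}.
\end{varthm}

\begin{varthm}\label{B}
Let $\X$ be a smooth Fano threefold of Picard rank~$1$ with $\iota(\X)=1$.
\begin{enumerate}
\item If $g(\X)=2$, then $|\aut(\X)|$ divides one of $13824$, $10368$, $4320$, $2016$, $832$, $756$, $600$, $250$, see Section~\ref{s:sextic}.
\item If $g(\X)=3$ and $\omega_\X^{-1}$ is not very ample, then $|\aut(\X)|$ divides one of $3840$, $512$, $72$, see Section~\ref{s:Q3}.
\item If $g(\X)=4$ and the quadric containing $\X\subset\PP^5$ is non-singular, then $|\aut(\X)|$ divides $5040$ or $1296$, see Section~\ref{s:Q4}.
\item If $g(\X)=4$ and this quadric is singular, then $|\aut(\X)|$ divides $2160$ or $21$, see Section~\ref{s:cone}.
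\item If $g(\X)=5$, then $|\aut(\X)|$ divides one of $1344$, $896$, $640$, $384$, see Section~\ref{s:nets}.
\end{enumerate}
In every item, each listed number equals $|\aut(\X)|$ for some $\X$ of that class.
\end{varthm}

The first number of each list is the largest order in its class. The lists also give the least common multiples.

\begin{varcor}\label{C}
The least common multiples of the orders $|\aut(\X)|$ are as follows.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{class}&\text{least common multiple}&\text{bound of \cite{Kon}}\\ \hline
\iota=2,\ d=1&2^6\cdot3^4\cdot5^2\cdot7&2^8\cdot3^4\cdot5^3\cdot7\\
g=2&2^9\cdot3^4\cdot5^3\cdot7\cdot13&2^9\cdot3^4\cdot5^6\cdot7\cdot13\\
g=3,\text{ double quadric}&2^9\cdot3^2\cdot5&2^{11}\cdot3^4\cdot5\cdot71\\
g=4,\text{ non-singular quadric}&2^4\cdot3^4\cdot5\cdot7&2^{10}\cdot3^5\cdot5\cdot7\cdot43\\
g=4,\text{ singular quadric}&2^4\cdot3^3\cdot5\cdot7&2^{11}\cdot3^3\cdot5\cdot7^2\\
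g=5&2^7\cdot3\cdot5\cdot7&2^{24}\cdot3^2\cdot5^2\cdot7^2
\end{array}
$$
In particular, the conjecture in the introduction of~\cite{Kon}, that every prime in those bounds is the order of an automorphism of a threefold of the corresponding class, fails for the primes $71$ and $43$.
\end{varcor}

Some parts of these statements were known. The largest order for $g=2$ follows from the results of Yang--Yu--Zhu~\cite{YYZ} and Esser--Li~\cite{EL} on hypersurfaces, and the primes occurring for $g=2$ follow from~\cite{GL}. The subfamily $f_4=0$ of Section~\ref{s:weighted} reduces to smooth plane sextics, whose automorphism groups were classified by Badr and Bars~\cite{BB}. Prokhorov and Shramov~\cite{PS} bounded the weak Jordan constants of automorphism groups of Fano threefolds. I am not aware of divisibility bounds sharper than those of~\cite{Kon} for any of the six classes.

There are four other classes of weighted complete intersections with finite automorphism group. Their groups have been classified, and one reads off the following lists.
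\begin{itemize}
\item Quartic double solids: $3840$, $3072$, $2304$, $1344$, $54$, by Zhu's classification for quartic surfaces~\cite{Zhu}.
\item Cubics: $9720$, $660$, $16$, by Wei and Yu~\cite{WY}.
\item Intersections of two quadrics: $768$, $160$. This is classical, cf.~\cite[Section~1]{Kon}.
\item Quartics: $30720$, $8064$, $5376$, $4608$, $432$, $305$, $81$, by~\cite{Zhu}.
\end{itemize}
So Theorems~\ref{A} and~\ref{B} complete the optimal form of the first theorem of~\cite{Kon} and of all items of the second one with $g\le5$. We do not consider $g\ge6$, and we do not list the groups themselves.

\smallskip

The proofs use neither the topological method of~\cite{GK,Kon} nor a computer. Smoothness at the fixed points of a torus forces certain monomials to appear in the equations. For hypersurfaces this idea is standard, see~\cite{GL,OY}, as is the decomposition of a linear group into primitive blocks, see~\cite{YYZ,EL}. We apply it to maximal tori of orthogonal groups, which controls the Sylow subgroups. In genus~$5$ we use the discriminant curve, as in~\cite{Bea77} and~\cite[Section~7]{PS}, together with a computation in the group ring of a character group. The classification of linear groups of small degree then shows which prime powers can occur together.

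Section~\ref{s:prelim} collects the tools. Each later section treats one class, with the upper bound first and the examples second. No number in any of our lists divides another number of the same list. Hence, for an example, it suffices to exhibit a \emph{subgroup} of the required order.

\section{Preliminaries}\label{s:prelim}

We write $\mu_n$ for the group of $n$-th roots of unity, $|G|_p$ for the $p$-part of $|G|$, and $A_{(p)}$ for the Sylow $p$-subgroup of an abelian group $A$.

\subsection{Finite linear groups}
A finite group $G\subset GL(V)$ permutes the summands of a decomposition $V=\bigoplus V_i$ in which the stabiliser of each $V_i$ acts on it irreducibly and primitively. We fix such a decomposition, call $(\dim V_i)$ the \emph{type} of $G$, and write $\Gamma_i\subset PGL(V_i)$ for the image of the stabiliser. The type of a subgroup of $PGL(V)$ is that of its preimage in $SL(V)$. When a group is monomial, $A$ denotes its diagonal subgroup and $W$ the quotient by $A$.

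The following facts are read off from the classical classification, see~\cite{Bli} and, for $n=4$, also~\cite[Appendix~A]{CS}.

\begin{thm}\label{t:primitive}
Let $\Gamma\subset PGL_n(\Co)$ be finite and primitive.
\begin{enumerate}
\item If $n=2$, then $\Gamma$ is $\Al_4$, $\Sy_4$ or $\Al_5$, and its non-constant semi-invariants have degree at least $4$, $6$ or $12$, respectively. The commutator subgroup of any finite subgroup of $GL_2(\Co)$ with image $\Gamma$ contains $-1$. The group $\Al_5$ acts irreducibly on binary quintics.
\item If $n=3$, then either $|\Gamma|$ divides $216$, or $\Gamma$ is one of $\Al_5$, $\Al_6$, $PSL_2(\mathbb F_7)$. The last three groups have no invariant curves of odd degree less than $15$.
\item Let $n=4$. If $27$ divides $|\Gamma|$, then $|\Gamma|=2^6\cdot3^4\cdot5$. If $5\nmid|\Gamma|$, then $|\Gamma|$ divides $1152$ or $168$. If $5$ divides $|\Gamma|$ and $|\Gamma|\ne80$, then some element of $\Gamma$ is conjugate to its inverse and is represented by a matrix of order $5$ and determinant $1$ without the eigenvalue $1$.
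\end{enumerate}
\end{thm}

In the last assertion the eigenvalues are $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$ for the groups containing $\Al_5\times1\subset PGL_2\times PGL_2$, and $\zeta,\zeta^2,\zeta^3,\zeta^4$ for the other groups, where $\zeta$ generates $\mu_5$.

\begin{thm}[{\cite[Corollary~2]{MZ}}]\label{t:SO5}
A finite subgroup of $SO_5(\Co)$ either embeds into $(\Z/2)^4\rtimes\Sy_5$ or $\Sy_6$, or is conjugate into $O_4\times O_1$ or $O_3\times O_2$.
\end{thm}

\begin{thm}[Borel--Serre~\cite{BS}]\label{t:BS}
A finite $p$-group of automorphisms of a complex semisimple Lie algebra preserves a Cartan subalgebra.
\end{thm}

\subsection{Diagonal groups}
Characters of a diagonal group $A$ are written additively and form the group $\widehat A$. The \emph{weight} of a semi-invariant polynomial is the character by which $A$ acts on it. If $r$ independent characters of an $r$-dimensional torus are trivial on a subgroup $A$, then $|A|$ divides their determinant.

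We will use the quadratic forms
$$Q_3=x_1y_1+x_2y_2+z^2,\qquad Q_4=x_1y_1+x_2y_2+x_3y_3.$$
We call $x_i$ and $y_i$ \emph{partners} and set $\Pi_i=\langle x_i,y_i\rangle$. A monomial transformation \emph{flips} $\Pi_i$ if it exchanges $\langle x_i\rangle$ and $\langle y_i\rangle$. By Theorem~\ref{t:BS}, a $p$-group of automorphisms of either quadric is monomial in suitable coordinates of this form, with $W\subset\mu_2\wr\Sy_2$ or $W\subset\mu_2\wr\Sy_3$, respectively.

\begin{lmm}\label{l:smooth}
Let $Q$ be $0$, $Q_3$ (possibly with one more variable $t$), or $Q_4$. Let $F$ be a form of degree $d$ such that $Q=F=0$ is a smooth hypersurface (if $Q=0$) or a smooth complete intersection. Suppose that $F$ has weight $\chi$ for a diagonal group $A$, and set $\tau(w)=\chi-(d-1)w$.
\begin{enumerate}
\item If $x$ is a coordinate and $x^2$ does not occur in $Q$, then $F$ contains a monomial $x^{d-1}x'$, where $x'$ is a coordinate other than the partner of $x$. We call $x'$ a \emph{successor} of $x$; it may equal $x$. If $x$ has weight $w$, then $x'$ has weight $\tau(w)$.
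\item Suppose that $\tau(w)\ne w$. Let $L$ be the projective locus where $Q$ and all coordinates of weight other than $w$ vanish. Then at least $\dim L+1$ coordinates have weight $\tau(w)$.
\end{enumerate}
\end{lmm}

\begin{proof}
If (1) fails, then the coordinate point of $x$ is singular. In (2), the form $F$ vanishes on $L$, and so do its derivatives with respect to the coordinates of weight other than $\tau(w)$. The remaining derivatives have no common zero on $L$.
\end{proof}

\subsection{Sextic forms}\label{ss:sextic}
Suppose that a diagonal group $A\subset GL_n(\Co)$ fixes the monomials $x_i^5x_{\delta(i)}$, where $\delta$ is a self-map of $\{1,\dots,n\}$. Computing the determinant, we see that
\begin{equation}\label{e:det}
|A|\ \text{ divides }\ 5^k\prod\bigl(5^l-(-1)^l\bigr).
\end{equation}
The product is over the cycles of $\delta$, the number $l$ is the length of a cycle, and $k$ counts the indices outside the cycles. For $l=1,2,3,4$ the factors are $6,24,126,624$. If a monomial $x_i^6$ is replaced by $x_i^4$, its factor becomes $4$. The factor of a cycle annihilates the weights of its coordinates, so $A_{(5)}$ fixes these coordinates.

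For the examples we use the following sextics, all of which have an isolated critical point. The second row gives the order of a linear group fixing the form.
$$
\begin{array}{c|c|c|c|c|c}
C_n&L_2&L_3&L_4&\Phi_{360}&\Phi_{168}\\ \hline
6\cdot5^{n-1}&144&378&2496&2160&1008
\end{array}
$$
Here $C_n=x_1^6+x_1x_2^5+\dots+x_{n-1}x_n^5$ and $L_n=x_1^5x_2+\dots+x_n^5x_1$; the roots of $L_2$ are the vertices of an octahedron. The ternary form $\Phi_{360}$ is the $\Al_6$-invariant Wiman sextic, and $\Phi_{168}$ is the Hessian of the Klein quartic. We write $\oplus$ for a sum of forms in disjoint sets of variables.

\section{Weighted projective space}\label{s:weighted}

A threefold of index $2$ and degree $1$ is given in $\PP(1,1,1,2,3)$ by
$$y^2=\phi,\qquad \phi=z^3+zf_4(x_1,x_2,x_3)+f_6(x_1,x_2,x_3),$$
and it is smooth if and only if the origin is the only critical point of $\phi$. An automorphism lifts to the graded ring of $\mathcal L$ and preserves the Weierstrass equation up to a scalar. So it has the form $(x,z,y)\mapsto(gx,\lambda^2z,\lambda^3y)$, and we can rescale to get $\lambda=1$. Therefore, $\aut(\X)$ is the stabiliser $G\subset GL_3(\Co)$ of the pair $(f_4,f_6)$.

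Smoothness implies that $f_6\ne0$. It also implies that, in any coordinates and for each $i$, either $f_4$ contains $x_i^4$, in which case we set $\delta(i)=i$, or $f_6$ contains some $x_i^5x_{\delta(i)}$.

\begin{lmm}
If $G$ has type $(3)$ or $(2,1)$, then $|G|$ divides one of $2160$, $1296$, $1008$, $864$, $576$.
\end{lmm}

\begin{proof}
In type $(3)$ the scalars in $G$ lie in $\mu_6$, so $|G|$ divides $6|\Gamma_1|$, and Theorem~\ref{t:primitive}(2) applies.

In type $(2,1)$ the commutator subgroup contains $\diag(-1,-1,1)$. Hence $\delta(3)=3$ and $\delta(1)\ne3$. So the kernel of $G\to\Gamma_1$ lies in $\mu_a\times\mu_b$, where $a,b\in\{4,6\}$ and $f_a|_{V_1}\ne0$. By Theorem~\ref{t:primitive}(1), either $\Gamma_1=\Al_4$, or $\Gamma_1=\Sy_4$ and $a=6$. Thus $|G|$ divides $864$ or $576$.
\end{proof}

\begin{lmm}\label{l:mon3}
If $G$ is monomial, then $|G|$ divides one of the numbers in Theorem~\ref{A}.
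\end{lmm}

\begin{proof}
We use~\eqref{e:det}. If $|A|$ is prime to $35$, then it divides $64$, $96$, $144$ or $216$. The equality $|A|=64$ would give $A=\mu_4^3$, which fixes no non-zero sextic. So $|G|$ divides $576$, $864$ or $1296$.

If $7$ divides $|A|$, then $\delta$ is a $3$-cycle. The weights of $A_{(7)}\cong\Z/7$ are $w,-5w,25w$, and they form a coset of the subgroup of order $3$ in $(\Z/7)^\times$. The group $W$ permutes them faithfully by multiplications. So $|W|$ divides $3$, and $|G|$ divides $378$.

Suppose that $5$ divides $|A|$. Then $A_{(5)}$ fixes some, but not all, of the coordinates, so $|W|\le2$. If $|A|_5=5$, then $|A|/5$ divides $16$, $24$ or $36$. Hence $|G|$ divides $2160$ unless $|G|=160$. In the latter case we may assume that $f_4$ contains $x_1^4$ and $x_2^4$, that $f_6$ contains $x_3^5x_1$, and that $W$ exchanges $x_1$ and $x_2$. Then $f_6$ contains $x_3^5x_2$ as well. So $x_1$ and $x_2$ have equal weights and $|A|_2\le4$, a contradiction.

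If $|A|_5=25$, we may assume that the only cycle is $\delta(1)=1$ and that $\delta(2)=1$. If also $\delta(3)=1$, then $A_{(5)}=\mu_5^2$ and $\phi=\phi_0(z,x_1)+x_1(\alpha x_2^5+\beta x_3^5)$. This has critical points with $z=x_1=0$ outside the origin. So $\delta(3)=2$, and the weights of $A_{(5)}$ have orders $1,5,25$. Hence $W=1$, and $|G|$ divides $150$ or $100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
It remains to give examples. Taking $f_4=0$ and
$$f_6=\Phi_{360},\quad C_1^{\oplus3},\quad\Phi_{168},\quad L_2\oplus C_1,\quad L_3,\quad C_3,$$
we get the orders $2160$, $1296$, $1008$, $864$, $378$, $150$. The pair $f_4=x_3^4$, $f_6=L_2(x_1,x_2)$ gives $576$. The pair $f_4=x_1^4$, $f_6=x_1x_2^5+x_2x_3^5$ gives $100$.
\end{proof}

\section{Projective space}\label{s:sextic}

A threefold of genus $2$ is a double cover of $\PP^3$ branched in a smooth sextic $F=0$. Let $G\subset GL_4(\Co)$ be the stabiliser of $F$. Its subgroup of scalars is $\mu_6$, so $|\aut(\X)|=|G|/3$. We have to show that $|G|$ divides one of
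\begin{equation}\label{e:list}
41472,\ 31104,\ 12960,\ 6048,\ 2496,\ 2268,\ 1800,\ 750.
\end{equation}

\begin{lmm}
If the type of $G$ is not $(1,1,1,1)$, then $|G|$ divides one of the first four numbers in~\eqref{e:list}.
\end{lmm}

\begin{proof}
\emph{Type $(4)$.} An element of order $5$ in $\Gamma_1=G/\mu_6$ has a unique lift of order $5$ to $G$. By Lemma~\ref{l:smooth}(1), this lift has the eigenvalue $1$. If the element is conjugate to its inverse, then so is the lift, which therefore has determinant $1$. By Theorem~\ref{t:primitive}(3), $|G|$ divides $6912$, $1008$ or $480$.

\emph{Type $(3,1)$.} We have $F|_{V_1}\ne0$. The form $F$ contains $x_4^6$, since $V_1^*$ has no invariant line. So the kernel of $G\to\Gamma_1$ lies in $\mu_6^2$, and $|G|$ divides $7776$, $12960$ or $6048$.

In the remaining types $V=V_1\oplus V'$ with $\dim V_1=\dim V'=2$. Decompose $F=\sum F_{i,6-i}$ by bidegree. If $F_{6,0}=0$, then $F_{5,1}=x_3a+x_4b$, where the binary quintics $a,b$ have no common zero and span a $\Gamma_1$-invariant plane. So $\Gamma_1\ne\Al_5$ by Theorem~\ref{t:primitive}(1), whether or not $F_{6,0}$ vanishes. Hence $|\Gamma_1|$ divides $24$.

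\emph{Type $(2,1,1)$.} A subgroup of index at most $2$ is diagonal on $V'$ and still primitive on $V_1$. Its commutator subgroup contains $\diag(-1,-1,1,1)$. Hence $F_{5,1}=F_{1,5}=0$, so $F_{6,0}$ and $F_{0,6}$ have no multiple roots. A subgroup of $PGL_2(\Co)$ preserving six points has order $5$ or a divisor of $24$. Thus $|G|$ divides $144\cdot30$ or $144^2$.

\emph{Type $(2,2)$.} Let $Z$ be the subgroup acting by scalars on both summands. If $F_{6,0}$ and $F_{0,6}$ are non-zero, then $|Z|$ divides $36$, and $|G|$ divides $2\cdot24^2\cdot36=41472$. If, say, $F_{6,0}=0$, then $|Z|$ divides $24$ or $30$. In this case the form $F_{5,1}$ shows that an element which is scalar on $V_1$ lies in $Z$. So $|G|$ divides $1152$ or $1440$.
\end{proof}

\begin{lmm}
If $G$ is monomial, then $|G|$ divides a number in~\eqref{e:list}.
\end{lmm}

\begin{proof}
Choose successors $x_{\delta(i)}$ and use~\eqref{e:det}. If $|A|$ is prime to $5\cdot7\cdot13$, then it divides $1296$, $864$ or $576$. So $|G|$ divides $31104$ or $41472$.

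If $13$ divides $|A|$, then $\delta$ is a $4$-cycle. As in Lemma~\ref{l:mon3}, $|W|$ divides $4$, so $|G|$ divides $2496$. If $7$ divides $|A|$, then $\delta$ has a $3$-cycle, say on $\{1,2,3\}$. If $\delta(4)\ne4$, then exactly one weight of $A_{(7)}$ is repeated, contrary to Lemma~\ref{l:smooth}(2). So $A_{(7)}$ fixes $x_4$, the order $|W|$ divides $3$, and $|G|$ divides $2268$.

Now suppose that $|A|$ is divisible by $5$ and prime to $7\cdot13$. Set $a=|A|/|A|_5$. Let $x_1,\dots,x_r$ be the coordinates fixed by $A_{(5)}$. They include all the cycles of $\delta$, and $W\subset\Sy_r\times\Sy_{4-r}$.

\emph{Case $r=3$.} Here $|A|_5=5$, and $a$ divides $216$ or $144$. So $|G|$ divides $12960$.

\emph{Case $r=1$.} Here $a$ divides $6$, so $|G|$ divides $900$ unless $|A|_5=125$. In the latter case $A$ contains every diagonal $5$-element which fixes the four chosen monomials. Let $h(i)$ be the least $h\ge0$ with $\delta^h(i)=1$. Then $A$ contains the element multiplying each $x_i$ by $\exp\bigl(2\pi\sqrt{-1}\,(-5)^{-h(i)}\bigr)$. By Lemma~\ref{l:smooth}(2), the number of indices with $h(i)=h$ does not increase with $h$. So the values $h(i)$ are $0,1,2,3$, and the weights of $A_{(5)}$ have different orders. Hence $W=1$, and $|G|$ divides $750$.

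\emph{Case $r=2$.} Here $a$ divides $36$ or $24$, and $|W|$ divides $4$. If $|A|_5=5$, then $|G|$ divides $12960$. Otherwise $A_{(5)}$ acts on $x_3,x_4$ either as $\mu_5^2$ or, after renumbering, as $\Z/25$ with weights $-5,1$. Accordingly,
$$F=F_0+x_3^5\ell+x_4^5\ell'\qquad\text{or}\qquad F=F_0+x_3^5\ell+\alpha x_4^5x_3,$$
where $F_0,\ell,\ell'$ are forms in $x_1,x_2$. By smoothness, $F_0$ has six distinct roots, $\ell\ne0$, and $\ell,\ell'$ are independent. Moreover, $\ell\nmid F_0$, since otherwise there is a singular point with $\ell=x_4=0$.

The kernel of the action on $\langle x_1,x_2\rangle$ is $A_{(5)}$. So $|G|=25\cdot6\cdot|M|$, where $M\subset PGL_2(\Co)$ has order prime to $5$. A subgroup of index at most $2$ in $M$ fixes the root of $\ell$. This subgroup is cyclic and acts freely on five or six of the roots of $F_0$, so its order divides $6$. Thus $|G|$ divides $1800$.
\end{proof}

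\begin{proof}[Proof of Theorem~\ref{B}(1)]
The numbers in~\eqref{e:list} are attained, in the same order, by
$$L_2^{\oplus2},\quad C_1^{\oplus4},\quad\Phi_{360}\oplus C_1,\quad\Phi_{168}\oplus C_1,\quad L_4,\quad L_3\oplus C_1,\quad C_2^{\oplus2},\quad C_4.\qedhere$$
\end{proof}

\section{Three-dimensional quadric}\label{s:Q3}

Let $T\subset SO_5(\Co)$ be the diagonal torus preserving $Q_3$. Its character lattice is $\Z^2$, and $x_1,y_1,x_2,y_2,z$ have weights $(1,0),(-1,0),(0,1),(0,-1),0$. For $A\subset T$, we denote the weights of $x_1$ and $x_2$ by $a$ and $b$. The next two lemmas will also be used in Section~\ref{s:cone}.

\begin{lmm}\label{l:prime6}
Let $A\subset T$ be a non-trivial finite group of order prime to $6$, and set $S=\{\pm a,\pm b\}$. Suppose that $\tau(w)=\chi-mw$ maps $S$ into $S\cup\{0\}$, where $m\in\{2,3\}$. Then, up to the action of the Weyl group, one of the following holds:
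\begin{enumerate}
\item $|A|=5$;
\item $m=2$, $\widehat A\cong\Z/7$, and $(a,b,\chi)=(2,4,1)$;
\item $m=3$, $|A|=7$, $a=b$, and $0\in\tau(S)$.
\end{enumerate}
\end{lmm}

\begin{proof}
The map $\tau$ is injective, and $\tau(S)$ is symmetric about $\chi$. If $\tau(S)=S$, then $S$ is invariant under translation by $2\chi$. Since $|S|<5$, we get $\chi=0$. The equality $mw=\pm w$ forces $w=0$. So $b=\pm ma$ and $(m^2\pm1)a=0$, whence $|A|=5$.

Otherwise $0\notin S$, and we may assume that $\tau(S)=(S\cup\{0\})\setminus\{-b\}$. If $|S|=2$, then $2mb=\pm b$, which gives (1) or (3).

If $|S|=4$, then the symmetry about $\chi$ splits $\{0,a,-a,b\}$ into two pairs with equal sums. Since $b\ne0$, we may assume that $2\chi=a=b-a$. So $a$ generates $\widehat A$, and $\{\pm2m,\pm4m\}=\{\pm1,\pm3\}$ modulo $|A|$. If $2m\equiv\pm1$, then $2\equiv\pm3$ and $|A|=5$. If $2m\equiv\pm3$, then $6\equiv\pm1$, so either $|A|=5$, or $|A|=7$ and $m=2$.
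\end{proof}

\begin{lmm}\label{l:normaliser}
Suppose that a finite group $\Gamma\subset SO_5(\Co)$ contains an element $g\in T$ of order $n\in\{7,9\}$ such that $a,b\ne0$ and $a\pm b\in(\Z/n)^\times$. Then either $\Gamma$ normalises $T$, or $n=9$ and $\Gamma$ preserves an orthogonal decomposition $\Co^3\oplus\Co^2$ and is irreducible on $\Co^3$.
\end{lmm}

\begin{proof}
By Theorem~\ref{t:SO5}, $\Gamma$ is conjugate into $O_4\times O_1$ or $O_3\times O_2$. Finite irreducible subgroups of $O_3$ have no elements of order $7$, and the finite reducible ones preserve a non-isotropic line. So we may assume that $\Gamma\subset O_4\times O_1$.

Consider the double cover $SO_4\to SO_3\times SO_3$. Both projections of $g$ have order $n$, so both projections of $\Gamma\cap SO_4$ are cyclic or dihedral. Hence all elements of odd order in $\Gamma$ commute with $g$. The eigenvalues of $g$ are distinct, so its centraliser is $T$. Thus the elements of odd order form a normal subgroup of $\Gamma$ whose centraliser in $SO_5(\Co)$ is $T$.
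\end{proof}

Let $\X$ be a double cover of $\{Q_3=0\}$ branched in a smooth surface $Q_3=F=0$, where $\deg F=4$. Then $|\aut(\X)|=2|\Gamma|$, where $\Gamma\subset SO_5(\Co)$ is the stabiliser of this surface. We choose $F$ to be semi-invariant under $\Gamma$.

Let $\Sigma\subset\Z^2$ be the set of $T$-weights of the monomials of $F$. It lies in the square $|u|+|v|\le4$. The order of the finite group $\Gamma\cap T$ is the index of the lattice $\Lambda$ spanned by $\Sigma-\Sigma$. A triangle in the square has area at most $16$, so
\begin{equation}\label{e:32}
|\Gamma\cap T|\le32.
\end{equation}
By Lemma~\ref{l:smooth}(1), $\Sigma$ contains one of $(4,0),(3,0),(3,\pm1)$, and similarly at the other three vertices. Subtracting the points at opposite vertices, we find vectors $(m,n),(n',m')\in\Lambda$ with
\begin{equation}\label{e:rel}
(m,|n|),\ (m',|n'|)\in\{(8,0),(7,0),(7,1),(6,0),(6,1),(6,2)\}.
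\end{equation}

\begin{lmm}\label{l:256}
If $256$ divides $|\Gamma|$, then $|\Gamma|=256$.
\end{lmm}

\begin{proof}
By Theorem~\ref{t:BS} and~\eqref{e:32}, we may assume that $|\Gamma\cap T|=32$. Then $32$ divides $mm'-nn'$. So either $m=m'=8$, or $m=m'=6$ and $nn'=4$. In the second case we may assume that $\Sigma$ contains $\pm(3,1)$ and $\pm(1,3)$. Then $\Lambda$ contains $(6,2)$ and $(2,-2)$, and its index divides $16$, which is false.

So $\Sigma$ contains the four vertices, and $\Lambda$ is spanned by $(4,\pm4)$. No other point of the square is congruent to a vertex modulo $\Lambda$. Hence $F$ is a combination of $x_1^4,y_1^4,x_2^4,y_2^4$ with non-zero coefficients. Its Hessian in these variables is a multiple of $(x_1y_1x_2y_2)^2$. Therefore, $\Gamma$ normalises $T$, and $|\Gamma|\le8\cdot32$.
\end{proof}

\begin{lmm}\label{l:36}
If $9$ divides $|\Gamma|$, then $|\Gamma|$ divides $36$.
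\end{lmm}

\begin{proof}
We may assume that $\Gamma\cap T$ has a subgroup $A$ of order $9$. Let $\chi\in\widehat A$ be the weight of $F$. If $A\cong(\Z/3)^2$, then the five coordinates have distinct weights and all successors have weight $\chi$. So the common successor is $z$, and $\chi=0$. The subgroup of order $3$ on which $a=b$ then contradicts Lemma~\ref{l:smooth}(2).

Thus $\widehat A\cong\Z/9$, and we may assume that $a=1$. By~\eqref{e:rel}, up to sign, either $b=2$ and $m=7$, or $b=3$ and $m=6$. In the first case $F$ contains $x_1^4$ or $y_1^4$, so we may assume that $\chi=4$. A successor of $x_2$ then has weight $-2$, so it is $y_2$, which is not allowed. In the second case $\chi\in\{0,\pm3\}$. The successors of $x_2$ and $y_2$ both have weight $\chi$, so $\chi=0$. It follows that
$$\Sigma\setminus\{0\}=\{\pm(3,-1),\pm(0,3)\}.$$

Suppose that the second alternative of Lemma~\ref{l:normaliser} holds. The summand $\Co^2$ is $\Pi_1$, because finite irreducible subgroups of $O_3$ have no elements of order $9$. The monomial $x_1^3y_2$ of $F$ shows that a subgroup of index at most $2$ preserves $\langle y_2\rangle$. This contradicts irreducibility on $\Co^3$.

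So $\Gamma$ normalises $T$. The lattice $\Lambda$ has index $18$, and the stabiliser of $\Sigma$ in the Weyl group is $\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
For $p\ge5$, a Sylow $p$-subgroup of $\Gamma$ is conjugate into $T$. It has order $1$ or $5$ by Lemma~\ref{l:prime6}, since case (3) there contradicts Lemma~\ref{l:smooth}(2). By Lemmas~\ref{l:256} and~\ref{l:36}, $|\Gamma|$ divides $2^7\cdot3\cdot5=1920$, $256$ or $36$.

The surface $\sum x_i^2=\sum x_i^4=0$ in $\PP^4$ is smooth, since at a singular point all the non-zero $x_i^2$ would be equal. It admits a group of order $1920$.

Next, let $F=x_1^4+y_1^4+\sqrt{-1}\,(x_2^4+y_2^4)$. At a singular point we have $dF=4\lambda\,dQ_3$ with $\lambda\ne0$. So $z=0$, $x_1y_1\in\{0,\pm\lambda\}$ and $x_2y_2\in\{0,\pm\sqrt{-1}\lambda\}$, where $x_iy_i=0$ only if $x_i=y_i=0$. This is incompatible with $Q_3=0$. The surface is preserved by $32$ elements of $T$, by the flips, and by $(x_1,y_1,x_2,y_2)\mapsto(x_2,y_2,\zeta x_1,\zeta^{-1}y_1)$ with $\zeta^4=-1$. This gives $256$.

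Finally, let $F$ be a general combination of $x_1^3y_2$, $y_1^3x_2$, $x_2^3z$, $y_2^3z$. The base locus on the quadric consists of the conic $x_2=y_2=0$ and the lines $y_1=y_2=z=0$ and $x_1=x_2=z=0$. Along these curves $dF$ and $dQ_3$ are independent, so the surface is smooth by Bertini's theorem. Using $T$, we bring $F$ to a multiple of $x_1^3y_2+y_1^3x_2+\lambda z(x_2^3+y_2^3)$. The surface is preserved by $18$ elements of $T$ and by the simultaneous flip. This gives $36$.
\end{proof}

\section{Four-dimensional quadric}\label{s:Q4}

A threefold of genus $4$ is a complete intersection $Q=F=0$ of a quadric and a cubic in $\PP(V)=\PP^5$. The group $G=\aut(\X)$ acts linearly on $V$, the form $Q$ is semi-invariant, and we choose $F$ to be semi-invariant. Since the Picard group is generated by the hyperplane class, $\X$ contains no surfaces of degree at most $2$. An involution fixing $F$ forces $F$ to vanish on its $(-1)$-eigenspace. Therefore,
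\begin{equation}\label{e:inv}
\begin{minipage}{0.82\textwidth}
the $(-1)$-eigenspace of an involution which preserves $\X$ and fixes $F$ has dimension at most $3$, and it is not a $3$-dimensional isotropic subspace.
\end{minipage}
\end{equation}
In the rest of this section $Q=Q_4$, so $G\subset PO_6(\Co)$.

\begin{lmm}\label{l:toral}
A subgroup of $G$ lying in a torus of $PSO_6(\Co)$ has order at most $27$. The odd part of $|G|$ divides $3^4\cdot5\cdot7$. A subgroup of order $5$ or $7$, lifted to $SO_6(\Co)$, has weights $0,0,\pm1,\pm2$ or $\pm1,\pm2,\pm4$, respectively.
\end{lmm}

\begin{proof}
The weights of the monomials of $F$ for a maximal torus of $SO_6(\Co)$ lie in the octahedron with vertices $\pm3e_i$. The volume of a tetrahedron in it is maximal when all four vertices are vertices of the octahedron, so the determinant of its edge vectors is at most $54$. Arguing as for~\eqref{e:32} and dividing by $\pm1$, we get the first assertion. Theorem~\ref{t:BS} then gives $|G|_3\le81$.

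Let $A$ be a non-trivial Sylow $p$-subgroup with $p\ge5$. We may regard it as a diagonal subgroup of $SO_6(\Co)$. Its set of weights $S=-S$ satisfies $\chi-2S=S$ by Lemma~\ref{l:smooth}(1). So $S$ is invariant under translation by $2\chi$. If $\chi\ne0$, then $S$ is a single coset with five elements. It contains $0$, so $S=\widehat A\cong\Z/5$.

If $\chi=0$, then doubling permutes the non-zero pairs $\pm w$ in $S$ without fixing any. There are at most three pairs, so they form one cycle. Hence $4w=\pm w$ or $8w=\pm w$, and $|A|$ is $5$ or $7$. For $|A|=5$, the weights $\pm w,\pm w,\pm2w$ are excluded by Lemma~\ref{l:smooth}(2).
\end{proof}

\begin{prop}\label{p:16}
We have $|G|_2\le16$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup. Twisting $V$ by a character, we may assume that $P$ fixes $F$. We may also assume that $P$ is monomial, so $|P|=|A||W|$ with $|W|\le16$. The weights of any two partners add up to the weight $\psi$ of $Q$.

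By~\eqref{e:inv}, an involution in $A$ is $-1$ on one plane $\Pi_i$ and trivial on the other two. The product of two different such involutions violates~\eqref{e:inv}, so $A$ is cyclic. We may assume that $A\ne1$ and that its involution $\sigma$ is $-1$ on $\Pi_3$. Then $P$ preserves $\Pi_3$. The weights on $\Pi_3$ are odd. The four other weights are even, and their sum $2\psi$ is a multiple of $4$.

Suppose that $|A|\ge8$, and consider the weights of its subgroup of order $8$. Taking successors three times from $x_3$, we find coordinates of weights $u\equiv2\pmod4$, $4$ and $0$. The fourth even weight is then $v\equiv2\pmod4$. The unique coordinate of weight $4$ is the successor of those of weights $u$ and $v$, and its own successor is the unique coordinate of weight $0$. So it is the partner of none of them, which is absurd.

Suppose that $|A|=4$. The even weights are $0,0,2,2$, and $W$ preserves them. If $\Pi_1$ and $\Pi_2$ both have weights $(0,2)$, then $|W|\le4$. Otherwise we may assume that $A$ is generated by $(1,-1,\theta)$ on $\Pi_1\oplus\Pi_2\oplus\Pi_3$, where $\theta$ is a rotation of order $4$. Then $W\subset\mu_2^3$, and we must exclude equality.

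The form $F$ contains $x_1^3$ and $y_1^3$. So an element of $P$ which does not flip $\Pi_1$ is trivial on it. Applying this also to squares, we see that $P$ fixes $x_1y_1$, and hence $Q$. If $W=\mu_2^3$, then $P$ contains elements $g_1=(s_1,r',r'')$ and $g_2=(1,s_2,r)$, where the $s_i$ are reflections and $r,r',r''$ are rotations. Since $g_2^2\in A$, we have $r\in\langle\theta\rangle$, and we may assume that $r=1$. Since $[g_1,g_2]\in A$, we get $r'=\pm1$. Since $g_1^2\in A$, we may likewise assume that $r''=1$. Now $g_1g_2\sigma=(s_1,\pm s_2,-1)$ contradicts~\eqref{e:inv}.

Finally, suppose that $|A|=2$ and $|W|=16$. Take $h\in P$ which flips $\Pi_3$ and permutes the other four coordinate lines cyclically. Then $h^2$ flips $\Pi_1$ and $\Pi_2$ and acts on $\Pi_3$ by a scalar $\lambda$. Since $h^4\in A$ is trivial on $\Pi_1\oplus\Pi_2$, the element $h^2$ acts on $\Pi_1$ and $\Pi_2$ by reflections. So it fixes $Q$, and $\lambda=\pm1$. One of $h^2$ and $h^2\sigma$ contradicts~\eqref{e:inv}.
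\end{proof}

\begin{lmm}\label{l:27}
If $G$ has an element $g$ of order $p\in\{5,7\}$, then $27\nmid|G|$.
\end{lmm}

\begin{proof}
Write $V=\Lambda^2U$ and $PSO_6(\Co)=PGL(U)$. We consider the type of $G^+=G\cap PGL(U)$, which has index at most $2$ in $G$. By Lemma~\ref{l:toral}, a subgroup which contains $g$ and lies in a torus has order not divisible by $9$. This settles type $(1,1,1,1)$. Type $(4)$ is settled by Theorem~\ref{t:primitive}(3) and Proposition~\ref{p:16}.

In type $(3,1)$, the plane $\PP(U_1\otimes U_2)$ lies on the quadric, so it meets $\X$ in a $\Gamma_1$-invariant cubic curve. By Lemma~\ref{l:toral}, $g$ acts non-trivially on this plane. This contradicts Theorem~\ref{t:primitive}(2).

In the remaining types, a subgroup $G_0$ of index at most $2$ in $G^+$ preserves both summands of $U=U_1\oplus U'$ and is primitive on the two-dimensional space $U_1$. The weights of $g$ on $U_1\otimes U'\subset V$ show that $g$ is non-trivial in both $PGL(U_1)$ and $PGL(U')$. So $p=5$ and $\Gamma_1=\Al_5$.

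The kernel $Z$ of $G_0\to PGL(U')$ has order prime to $5$, because $|G|_5=5$. Hence it maps trivially to the simple group $\Gamma_1$. So $G_0/Z$ is a finite subgroup of $PGL_2(\Co)$ surjecting onto $\Al_5$, and therefore $G_0/Z\cong\Al_5$. Finally, $Z$ and $g$ lie in a common torus, so $9\nmid|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
We have shown that $|G|$ divides $2^4\cdot3^2\cdot5\cdot7=5040$ or $2^4\cdot3^4=1296$. The group $\Sy_7$ acts on the threefold $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\PP^6$, cf.~\cite{Bea12}. At a singular point the coordinates would take at most two values, which the first two equations do not allow.

For the second number, take $F=\sum(x_i^3+y_i^3)$. At a singular point the products $x_iy_i$ with $(x_i,y_i)\ne0$ would be equal and non-zero, contrary to $Q_4=0$. The threefold admits the group $\mu_3^3\rtimes(\mu_2\wr\Sy_3)$ of order $1296$.
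\end{proof}

\section{Singular quadric}\label{s:cone}

Suppose now that the quadric is singular. Its singular locus does not meet $\X$, so it is a point. Thus $Q=Q_3$ in coordinates $x_1,y_1,x_2,y_2,z,t$, and $F$ contains $t^3$. We choose $t$ to be semi-invariant and twist $V$ to make it invariant. Then $F$ is invariant too, and $G\subset SO_5(\Co)\times\Co^\times$ acts on the first five coordinates. Since $t\nmid F$, we have $G\cap\Co^\times\subset\mu_3$. For a diagonal subgroup, let $c$ be the weight of $z$. The weights of two partners add up to $2c$.

\begin{lmm}\label{l:coneodd}
Either the odd part of $|G|$ divides $3^3\cdot5$, or $|G|$ divides $21$.
\end{lmm}

\begin{proof}
Every Sylow subgroup $A$ of odd order is conjugate into $\Co^\times\times T$. The character of a monomial other than $t^3$ is $(k;u,v)$ with $1\le k\le3$ and $|u|+|v|\le k$. Since $G$ is finite, three of the characters occurring in $F$ are independent. Their determinant is at most $2\cdot3^3$. So $|G|_3\le27$.

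If $A\ne1$ has order prime to $6$, then it embeds into $T$, and the weights of $x_i,y_i$ are $c+w$ with $w\in S=\{\pm a,\pm b\}$. The map $\tau(w)=-3c-2w$ sends $S$ into $S\cup\{0\}$. Indeed, this is clear if the successor is not $t$; if it is $t$, then $c+w=0$ and $\tau(w)=w$. By Lemma~\ref{l:prime6}, either $|A|=5$, or $A\cong\Z/7$ acts on $x_1,y_1,x_2,y_2,z,t$ with weights
\begin{equation}\label{e:seven}
4,\ 0,\ 6,\ 5,\ 2,\ 0.
\end{equation}
In the latter case $G$ is monomial by Lemma~\ref{l:normaliser}, so it normalises $A$. It acts on $z$ by a character which is faithful on $A$. So it centralises $A$ and is diagonal. By Lemma~\ref{l:smooth}(1), $F$ contains $x_1^2x_2$, $x_2^2z$ and $y_2^2x_1$. Their characters $(3;2,1)$, $(3;0,2)$, $(3;1,-2)$ have determinant $21$.
\end{proof}

\begin{prop}\label{p:cone16}
We have $|G|_2\le16$.
\end{prop}

\begin{proof}
We may assume that a Sylow $2$-subgroup $P$ is monomial, so $|W|\le8$, and that $A\ne1$. An involution in $A$ acts by $\pm1$ on each $\Pi_i$, and by~\eqref{e:inv} it is not $-1$ on both. After renumbering, all involutions in $A$ are trivial on $\Pi_1$. So they lie in $\{\rho,\sigma,\sigma\rho\}$, where $\rho$ changes the sign of $z$ and $\sigma$ changes the signs of $x_2,y_2$. If $\sigma$ or $\sigma\rho$ lies in $A$, then $P$ preserves both planes and $|W|\le4$.

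\emph{Case 1: $\rho$ is the only involution in $A$.} Then $A$ is cyclic, we may assume that $c=1$, and all other weights are even. If $|A|=2$, there is nothing to prove. If $|A|=4$, both planes have weights $(0,2)$, and $|W|\le2$.

For a subgroup of order $8$, each plane would have weights $(0,2)$ or $(4,6)$. The coordinate of weight $2$ or $6$ needs a successor of weight $4$ in the other plane. So both planes have weights $(4,6)$. Then only $t$ has weight $0$, contrary to Lemma~\ref{l:smooth}(2) for $w=4$.

\emph{Case 2: $\sigma$ is the only involution in $A$.} Then $A$ is cyclic, and we may assume that $|A|\ge8$. The weights $w,w'$ on $\Pi_2$ are odd and all the others are even, so $w+w'=2c\equiv0\pmod4$. The successor weights $-2w,-2w'$ are congruent to $2$ and $6$ modulo $8$ in some order. Their successor weights $4w,4w'$ are congruent to $4$. Thus the weights of $x_1,y_1,z$ are $2,4,6$ modulo $8$ in some order.

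The first two of these weights add up to $2c\equiv0\pmod4$, so $c\equiv4\pmod8$. Hence $4w=4w'=c$ and $8c=2c$, which gives $|A|=8$. An element of $P$ which does not flip $\Pi_2$ centralises $A$, so it does not flip $\Pi_1$ either. Therefore, $|W|\le2$.

\emph{Case 3: $\sigma\rho\in A$.} All successors are fixed by $\sigma\rho$, so they are among $x_1,y_1,t$. It follows that the weights of $x_1,y_1$ are annihilated by $2$, and then that all weights are annihilated by $4$. So $A$ acts on the conic $x_1=y_1=t=Q=0$ through a cyclic group of order at most $4$.

An element of the kernel of this action is a scalar $\lambda$ on $\langle x_2,y_2,z\rangle$. If $\lambda^2=-1$, then it has eigenvalues $1,-1$ on $\Pi_1$, and Lemma~\ref{l:smooth}(2) fails for the conic. So $\lambda=\pm1$, and the kernel is $\langle\sigma\rho\rangle$. Thus $|A|\le8$, and $A$ is faithful on $\langle x_2,y_2,z\rangle$.

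Suppose that $|A|=8$ and $|W|=4$. An element flipping only $\Pi_1$ centralises $A$. So $x_1$ and $y_1$ have the same weight, and $2c=0$. Take $g\in A$ of order $4$. Then $g^2=\sigma$, and hence $\rho\in A$. The element $g$ acts by $-1$ on a successor of $x_2$, and so on all of $\Pi_1$. One of $g$ and $g\rho$ is therefore $-1$ on $\langle x_1,y_1,z\rangle$ and fixes no coordinate except $t$. This contradicts Lemma~\ref{l:smooth}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(4)]
By Lemma~\ref{l:coneodd} and Proposition~\ref{p:cone16}, $|G|$ divides $2160$ or $21$. For the examples take $F=t^3+F_3$, where the surface $Q_3=F_3=0$ in $\PP^4$ is smooth. The surface $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\PP^5$ gives the group $\Sy_6\times\mu_3$ of order $2160$.

Next, let $F_3$ be a general combination of $x_1^2x_2$, $x_2^2z$, $y_2^2x_1$, $y_1^3$. The base locus on the quadric consists of the coordinate points of $x_1,x_2,y_2$. The surface is smooth at these points, and hence everywhere. The action~\eqref{e:seven} and $\mu_3$ generate a group of order $21$.
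\end{proof}

\section{Nets of quadrics}\label{s:nets}

A threefold of genus $5$ is the base locus in $\PP(V)=\PP^6$ of a three-dimensional space $N$ of quadratic forms. The group $G=\aut(\X)$ acts linearly on $V$ and on $N$. Let $K$ and $H$ be the kernel and the image of $G\to PGL(N)$.

We recall some standard facts, cf.~\cite{Bea77}. Smoothness means that $N$ has no base point on $\PP(\ker q)$ for any non-zero $q\in N$. So $\dim\ker q\le2$. The lowest order term of the determinant at $q$ is proportional to $q'\mapsto\det(q'|_{\ker q})$. Hence the discriminant $\Delta\subset\PP(N)$ is a curve of degree $7$ with at most nodes.

Two quadratic forms on $\Co^n$ whose pencil has $n$ distinct singular members are simultaneously diagonalisable, and their common stabiliser is $\mu_2^n$. So the group $\widetilde K$ of linear maps fixing all forms in $N$ is contained in $\mu_2^7$, and $K=\widetilde K/\{\pm1\}$. Its eigenspaces $V_1,\dots,V_s$ are mutually orthogonal for all $q\in N$. Therefore,
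\begin{equation}\label{e:K}
|K|\text{ divides }2^{s-1},\text{ and $\Delta$ is a union of $s$ curves of degrees }\dim V_i.
\end{equation}

\begin{prop}\label{p:odd}
An abelian subgroup $A\subset G$ of odd order has order at most $7$.
\end{prop}

\begin{proof}
Choose a basis $q_1,q_2,q_3$ of $N$ with weights $2u_1,2u_2,2u_3$. Since $A\cap K=1$, the differences $u_i-u_j$ generate $\widehat A$. Let $m$ and $k_j$ in $\Z[\widehat A]$ be the formal sums of the weights of $V^*$ and $(\ker q_j)^*$. The form $q_j$ is non-degenerate on $V/\ker q_j$, so $m-k_j$ is invariant under $s_j\colon w\mapsto2u_j-w$.

We claim that
$$k_j=\sum_{l\ne j}\epsilon_{jl}[u_l],\qquad\epsilon_{jl}\in\{0,1\}.$$
For corank $1$, one of the other two forms is non-zero on the kernel. For corank $2$, let $x,x'$ be eigencoordinates on the kernel. The other two forms have no common zero there. So either one contains $x^2$ and the other contains $x'^2$, or one contains both squares and the other is a non-zero multiple of $xx'$. In the last case the weights of $x,x'$ and both $u_l$ coincide. This proves the claim.

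Suppose first that, for every $l$, the number $\epsilon_l=\epsilon_{jl}$ does not depend on $j\ne l$. Then $m-\sum\epsilon_l[u_l]$ is invariant under all $s_j$, and hence under all translations of $\widehat A$. Its coefficients add up to a number between $4$ and $7$, and $|A|$ divides this number.

Otherwise we may assume that $\epsilon_{13}=1$ and $\epsilon_{23}=0$. Twisting $V$, we arrange that $u_1=0$. Set
$$m'=m-\epsilon_{12}[u_2]-\epsilon_{21}[0],\qquad c=7-\epsilon_{12}-\epsilon_{21}.$$
Then $m'-[u_3]$ is $s_1$-invariant and $m'$ is $s_2$-invariant. Applying $s_2s_1$, we get
\begin{equation}\label{e:ring}
[2u_2]\,m'=m'-[2u_2-u_3]+[2u_2+u_3].
\end{equation}
The summation map $\Z[\widehat A]\to\widehat A$ gives $u_3=cu_2$. So we can identify $\widehat A$ with $\Z/n$ so that $u_2=1$ and $u_3=c$.

The element $\sum_{i=1}^c[2i-c]$ also satisfies~\eqref{e:ring}. Its difference with $m'$ is translation invariant and has coefficient sum zero, so it vanishes. Hence
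$$m=\epsilon_{12}[1]+\epsilon_{21}[0]+[2-c]+[4-c]+\dots+[c].$$
Suppose that $n\ge9$. The weight $c-2\in\{3,4,5\}$ occurs in $m-k_3$, since $k_3$ is supported on $\{0,1\}$. So $s_3(c-2)=c+2$ occurs in $m$. But every difference between $c+2$ and a weight listed in $m$ is a positive integer which is either at most $8$, or even and at most $14$. None of these is divisible by the odd number $n\ge9$.
\end{proof}

\begin{prop}\label{p:128}
We have $|G|_2\le2^7$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $H$. It preserves a line in $\PP(N)$. We first show that $|P|\le32$.

Suppose that $P$ preserves a line $\ell\subset\Delta$. It permutes the six points where $\ell$ meets the residual sextic, so its image in $\aut(\ell)$ has order at most $8$. The kernel is a cyclic group of homologies with axis $\ell$. Its order is at most $4$, since otherwise the sextic would consist of six concurrent lines.

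Suppose that no invariant line lies in $\Delta$. An invariant line cuts a divisor of odd degree on the normalisation of $\Delta$, so $P$ fixes a point of the normalisation. This point lies on a component of degree at least $2$, on which $P$ acts faithfully. So $P$ is cyclic, and we may take it to be diagonal. The curve $\Delta$ is stable, so it has finitely many automorphisms. The exponents of its equation lie in a triangle of area $49/2$. As in~\eqref{e:32}, we get $|P|\le49$.

By~\eqref{e:K}, we may now assume that $s\ge4$. We go through the possible degrees of the irreducible components of $\Delta$.

\emph{Degrees $(1,1,2,3)$ and $(1,1,1,1,3)$.} The group $P$ preserves a smooth or irreducible nodal cubic. So $|P|\le4$, while $|K|\le16$.

\emph{Degrees $(1,2,2,2)$ and $(1,1,1,2,2)$.} The group $P$ preserves a pair of conics and permutes their four common points faithfully. So $|P|\le8$, while $|K|\le16$.

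\emph{Five lines and a conic.} The lines give five points on a unique smooth conic in the dual plane. The group $P$ fixes one of them, so it is cyclic, and it permutes the other four faithfully. So $|P|\le4$, while $|K|\le32$.

\emph{Seven lines.} They give seven points in the dual plane, no three of them collinear. An involution in $P$ fixes a line and an isolated point, so it exchanges two of the seven points. These two are collinear with the isolated fixed point, which is therefore not among the seven. By parity, the involution fixes exactly one of the seven points. So $P$ fixes one point and acts freely on the other six. Hence $|P|\le2$, while $|K|\le64$.

\emph{Degrees $(1,1,1,4)$.} Here $s=4$ and $|K|\le8$; let $\dim V_4=4$. The group $P$ preserves one of the three lines, say $\ell$. If $|P|=32$, then $P$ contains a homology of order $4$ with axis $\ell$. It is induced by some $g\in GL(V)$ which fixes all forms of the pencil $\ell$ and multiplies a non-zero $q\in N$ by $\sqrt{-1}$. The element $g$ preserves $V_4$, and the pencil has four distinct singular members on $V_4$. So $g^2$ is trivial on $V_4$, and $q|_{V_4}=0$. This contradicts $\dim\ker q\le2$. Hence $|P|\le16$.
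\end{proof}

\begin{lmm}\label{l:21}
If $|G|$ is divisible by two different odd primes, then $|H|=21$.
\end{lmm}

\begin{proof}
By Theorem~\ref{t:primitive}(1) and~(2), a finite non-solvable subgroup of $PGL_3(\Co)$ preserves no reduced curve of degree $7$. So $G$ is solvable and has Hall subgroups. By Proposition~\ref{p:odd}, the odd part of $|G|$ divides $105$, and there are no elements of order $15$, $21$ or $35$. Groups of orders $15$ and $35$ are cyclic. So the odd part is $21$, and $H$ contains the non-abelian group of order $21$.

This group is irreducible on $N$, so $H$ is monomial by Theorem~\ref{t:primitive}(2). Its diagonal subgroup $A$ has order $7\cdot2^j$, and $W$ contains a $3$-cycle acting non-trivially on $A_{(7)}$. As $\aut(\Z/7)$ is abelian, $W=\Z/3$.

If $j>0$, then $A$ contains all diagonal sign changes, since it is normalised by the $3$-cycle. All monomials in the equation of $\Delta$ then have the same exponents modulo $2$. By cyclic symmetry these exponents are odd. So $\Delta$ is the union of the coordinate triangle and a quartic. The quartic misses the vertices, so its equation contains all three fourth powers. This makes $A$ a $2$-group, which is false.
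\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(5)]
By Propositions~\ref{p:odd} and~\ref{p:128}, Lemma~\ref{l:21} and~\eqref{e:K}, $|G|$ divides one of $2^6\cdot21$, $2^7\cdot7$, $2^7\cdot5$, $2^7\cdot3$.

Let $p_0,\dots,p_6\in\Co^3$ be vectors, any three of which are independent. The equations $\sum p_jx_j^2=0$ define a smooth threefold with $|K|=64$. Every projective transformation permuting the points $[p_j]$ lifts to an automorphism.

For $p_j=(\zeta^j,\zeta^{2j},\zeta^{4j})$, where $\zeta$ generates $\mu_7$, the maps $j\mapsto2^aj+b$ give a group of order $21$. Here independence follows from Chebotar\"ev's theorem that all minors of the matrix $(\zeta^{ij})$ are non-zero. Next, identify a smooth conic with $\PP^1$. The subsets $\mu_7$, $\mu_5\cup\{0,\infty\}$ and $\mu_6\cup\{\infty\}$ admit groups of orders $14$, $10$ and $6$. Multiplying by $64$, we obtain $1344$, $896$, $640$ and $384$.
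\end{proof}

\end{document}
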